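# A short proof of a (1.5 + ε)-approximation for Steiner ring augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hathcock and Zlatin gave a $(1+\ln 2+\varepsilon)$-approximation for the Steiner Ring Augmentation Problem, and a $(1.5+\varepsilon)$-approximation when every ring vertex is a terminal. We give a short proof of the ratio $1.5+\varepsilon$ for all instances. This implies both theorems and answers a question they left open. The proof uses no earlier result on connectivity augmentation.

## 1. Introduction

In the *Steiner Ring Augmentation Problem* (SRAP) we are given a graph $(V,E\,\dot\cup\,L)$, where $E$ is the edge set of a cycle $H$ called the *ring*. We are also given terminals $R\subseteq V(H)$ and nonnegative costs $c$ on the *links* $L$. Links may have endpoints outside the ring. A set $F\subseteq L$ is *feasible* if $(V,E\cup F)$ has three edge-disjoint paths between every two terminals. Let OPT be the minimum cost of a feasible set.

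**Previous results.** Jain's algorithm [J] gives ratio 2. For $V=R$, a case equivalent to weighted connectivity augmentation, Traub and Zenklusen [TZ23] obtained $1.5+\varepsilon$, building on their work on trees [TZ21, TZ22]. Ravi, Zhang and Zlatin [RZZ] obtained $1.5+\varepsilon$ for Steiner tree augmentation. For weighted tree augmentation, a randomized $1.49$-approximation is now known [CDKS].

For general SRAP, the best ratio we know of is $1+\ln2+\varepsilon\approx1.693+\varepsilon$, the main theorem of Hathcock and Zlatin [HZ]. They also obtain $1.5+\varepsilon$ when $R=V(H)$, and leave this ratio open in general [HZ, §10.2 of the arXiv version].

**Theorem.** *For every fixed $\varepsilon>0$, SRAP has a deterministic polynomial-time $(1.5+\varepsilon)$-approximation algorithm.*

Through the reduction in [HZ], the same ratio follows for raising the edge-connectivity of a terminal set in an arbitrary graph from 2 to 3 (2-SCAP).

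**What is new.** Besides the better ratio, there are three simplifications over [HZ] and the parts of [TZ23] on which it relies.

1. *A linear order replaces the planar arborescence.* We only require each terminal to be reached from an earlier terminal. This removes instance completion, the structured initial 2-approximation, the structure theorem for non-shortenable solutions, and the characterizations of droppable links. The weaker invariant survives a local move even when the ring has non-terminals, which gives the better ratio.
2. *Induced paths replace the dependency graph.* The decomposition of an optimum follows from a short lemma about arbitrary graphs (Lemma 2). Its key fact is that an induced path meets a clique in at most two vertices.
3. *The dynamic program tracks no partitions or least common ancestors.* It records only some entry points and the part of a line that is spanned (Lemma 4).

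**Credit.** Festoons, thinness, shortening and dynamic programming over ring intervals come from [TZ23]. The local search potential comes from [TZ22], and the use of bounded-size hyperlinks from [RZZ]. The exchange in Lemma 1 is a version of the cycle merging of [HZ]. Lemma 2 combines recursive removal of shortest paths (see, e.g., [AFGN]) with Baker's shifting technique [B], which is also used in [TZ21]. Everything we need about these notions is proved below.

Apart from Menger's theorem, we use only two classical facts about Steiner trees in graphs with nonnegative costs. Write $\operatorname{st}(B)$ for the minimum cost of a tree containing the vertex set $B$.

* **Dreyfus–Wagner [DW].** If $|B|$ is bounded by a constant, such a tree can be found in polynomial time.
* **Borchers–Du [BD].** For every integer $k\ge1$ and vertex set $B$ of a connected graph, there is a connected hypergraph on $B$ whose hyperedges $\ell$ have size at most $2^k$ and satisfy $\sum_\ell\operatorname{st}(\ell)\le(1+1/k)\operatorname{st}(B)$.

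## 2. Intervals and hyperlinks

We may assume that $L$ is feasible, $|R|\ge2$, and the costs are integers. Fix $k=2+\lceil5/\varepsilon\rceil$.

Number the ring vertices $0,1,\dots,n$ in cyclic order, with $0\in R$, and regard them as *points* on the real line. An *interval* is a set $\{a,a+1,\dots,b\}$ with $0\le a\le b\le n$.

A *hyperlink* $\ell$ is a set of between $2$ and $2^k$ points in one component of $(V,L)$. Let $T_\ell$ be a cheapest tree in $(V,L)$ containing $\ell$, and put $c(\ell)=c(T_\ell)$. All these trees can be computed in polynomial time [DW]. The *span* of $\ell$ is the real segment $[\min\ell,\max\ell]$. For a set $K$ of hyperlinks, $V(K)$ is the union of its members, and the *span* of $K$ is the union of their spans.

A hyperlink *covers* an interval $C$ if it has a point in $C$ and a point outside $C$. A set of hyperlinks covers $C$ if one of its members does. A set of links covers $C$ if it contains a path from a point in $C$ to a point outside $C$.

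For sets $A,B$ of points and a set $F$ of links or of hyperlinks, write

$$A\to_F B\quad\text{if $F$ covers every interval that meets $B$ and misses $A$.}$$

We omit braces around single points. Note that $A\to_FB$ holds exactly when $A\to_Fx$ for every $x\in B$. The relation has three basic properties.

**(P1) Transitivity.** *If $A\to_FB$ and $B\to_{F'}D$, then $A\to_{F\cup F'}D$.* An interval meeting $D$ and missing $A$ is covered by $F$ if it meets $B$, and by $F'$ otherwise.

**(P2) Shortening.** *If $u\to_Fv$ and the point $s$ lies weakly between $u$ and $v$, then $s\to_Fv$.* An interval containing $v$ but not $s$ cannot contain $u$.

**(P3) Feasibility.** *A link set $F$ is feasible if and only if $0\to_FR$.* By Menger's theorem, $F$ is feasible exactly when no two edges separate a terminal $v$ from $0$. Two such edges must be the ring edges bounding an interval $C$ with $v\in C$ and $0\notin C$. These two edges separate $v$ from $0$ exactly when $F$ does not cover $C$.

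Apply [BD] to the points of each connected component of an optimal solution. If a component has points both inside and outside an interval, so does some hyperedge of its connected hypergraph. Hence there is a set $S$ of hyperlinks with

$$0\to_SR\qquad\text{and}\qquad c(S)\le(1+1/k)\,\mathrm{OPT}.\tag{1}$$

The set $S$ is used only in the analysis.

## 3. From hyperlinks to a path

We allow several copies of a link, each paid for separately.

**Lemma 1.** *Let $K$ be a set of hyperlinks with $u\to_KX$, where $u\notin X$. Take separate copies of the links of each tree $T_\ell$, $\ell\in K$. In polynomial time we can order $X$ as $x_1,\dots,x_m$ and find sets $F_1,\dots,F_m$ of these copies such that each copy lies in at most two sets and, with $x_0=u$,*

$$x_{i-1}\to_{F_i}x_i\qquad(i=1,\dots,m).$$

*Proof.* A *walk* is a sequence of points in which each step $(y,y')$ is labelled by a set $F'$ with $y\to_{F'}y'$. Cut an Euler tour of the doubled tree $T_\ell$ at its visits to $\ell$. This gives a closed walk $Z_\ell$ with point set $\ell$, in which each link of $T_\ell$ occurs in at most two labels.

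Start with the walk $W=(u)$. We splice closed walks $Z_\ell$ into $W$, each at most once and without duplicating labels, until $W$ visits all of $X$.

Let $C$ be a maximal interval of unvisited points that meets $X$. It misses $u$, so some $\ell\in K$ covers it. Since $\ell$ has an unvisited point, $Z_\ell$ has not been used. The span of $\ell$ contains a point just outside $C$, and this point is visited by maximality of $C$.

Let $s$ be the last entry of $W$ in the span of $\ell$. If $s$ has a successor $s'$ in $W$, assume by symmetry that $s'>\max\ell$. Since $Z_\ell$ leads from $\max\ell$ to $\min\ell$, it has a step $(z,z')$ with $z'\le s\le z$. Replace

$$(z,z')\ \text{ by }\ (s,z'),\qquad\text{and, if $s'$ exists,}\qquad(s,s')\ \text{ by }\ (z,s').$$

Both new steps can keep the old labels by (P2). The result is a walk $u,\dots,s,z',\dots,z,s',\dots$, which ends at $z$ if $s'$ does not exist. It visits all points of $W$ and of $\ell$.

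Once $X$ is visited, cut the walk at the first visit to each point of $X$. Merge the steps between consecutive cuts using (P1), and discard the steps after the last cut. ∎

## 4. Decomposing the optimum

In this section, $\prec$ is any linear order on $R$ in which $0$ is first, and $w\ge0$ is any weight function on $R$ with $w(0)=0$. The word "first" refers to $\prec$.

**Lemma 2.** *Place each terminal on a vertex of a connected graph $\Gamma$, allowing several on one vertex. There are disjoint connected vertex sets, called pieces, such that:*

* *every piece holds a terminal, and together they hold all terminals;*
* *no piece contains a clique with more than $2k$ vertices;*
* *the first terminals of the pieces have total weight at most $w(R)/k$.*

*Proof.* We build a rooted tree whose nodes are disjoint induced paths of $\Gamma$. Each path $P$ lies in a connected vertex set $Q_P$ and holds the first terminal of $Q_P$, called its *leader*.

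The root is the one-vertex path holding $0$, with $Q_P=V(\Gamma)$. Given $P$, create a child $P'$ for each component $Q$ of $\Gamma[Q_P\setminus P]$ that holds a terminal. Set $Q_{P'}=Q$, and let $P'$ be a shortest path in $\Gamma[Q]$ from the first terminal of $Q$ to a neighbour of $P$. Such a neighbour exists because $Q_P$ is connected. Eventually every terminal lies on a path.

By induction, the sets $Q_P$ at any one depth are disjoint and have no edges between them. A clique therefore meets at most one path at each depth. It meets that path in at most two vertices, since the path is induced.

The leaders are distinct. So for some residue $j$ modulo $k$, the leaders at depths congruent to $j$ have total weight at most $w(R)/k$. Detach all paths at these depths from their parents. For each resulting subtree, let the union of its paths be a piece.

A piece is connected and uses at most $k$ depths, so its cliques have at most $2k$ vertices. If $P$ is its top path, the piece lies in $Q_P$, so its first terminal is the leader of $P$. This leader is either $0$ or one of those just counted. ∎

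A *hierarchy* is a family of intervals obtained by starting with $\{0,\dots,n\}$ and recursively splitting intervals in two, down to single points. Every laminar family of intervals (one whose members are pairwise nested or disjoint) extends to a hierarchy. To see this, add the full interval and the singletons. Then, while some member has more than two children, add the union of two neighbouring children.

A set $K$ of hyperlinks is *thin* if, in some hierarchy, every interval is covered by at most $8k$ members of $K$.

**Lemma 3.** *There are disjoint thin sets $K_1,\dots,K_q\subseteq S$ and a partition of $R$ into nonempty sets $R_i\subseteq V(K_i)$ whose first terminals $u_i$ satisfy*

$$u_i\to_{K_i}V(K_i)\ \text{ for all }i,\qquad\sum_iw(u_i)\le w(R)/k.$$

*Proof.* Partition $S$ as follows. While hyperlinks remain, choose a connected component $I$ of their span, and remove an inclusion-minimal subset with span $I$. Call the removed sets $Y_1,Y_2,\dots$ *festoons*, and let $I_1,I_2,\dots$ be their spans. For $i<j$, the segment $I_j$ is contained in $I_i$ or disjoint from it. Minimality has two consequences.

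(a) *At most four members of a festoon cover any interval $\{a,\dots,b\}$.* Each such member has $a-\frac12$ or $b+\frac12$ in its span. No real number lies in three of the spans, since one of the three would be contained in the union of the other two.

(b) *Every point $x\in I_i$ satisfies $x\to_{Y_i}V(Y_i)$.* Let $C=\{a,\dots,b\}$ miss $x$ and meet some $\ell\in Y_i$. We may assume $\ell\subseteq C$, as otherwise $\ell$ covers $C$. Since $I_i$ contains both $\ell$ and $x$, some $\ell'\in Y_i$ has $a-\frac12$ or $b+\frac12$ in its span. Thus $\ell'$ has a point outside $C$. If it had none inside, its span would contain $C$, making $\ell$ redundant. So $\ell'$ covers $C$.

Let $\Gamma$ be the graph on the festoons in which $Y_i$ and $Y_j$ are adjacent if $V(Y_i)$ meets $I_j$ and $V(Y_j)$ meets $I_i$. Place each terminal $v$ on one festoon $Y$ with $v\in V(Y)$. This is possible because $S$ covers $\{1,\dots,n\}$ and each $\{v\}$ with $v\in R\setminus\{0\}$.

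All terminals lie in one component of $\Gamma$. Indeed, suppose $I_j$ contains a terminal but not $0$. By (1), some hyperlink of $S$ covers the interval $I_j\cap\mathbb Z$. By the choice of $I_j$, this hyperlink belongs to an earlier festoon $Y_i$. Then $I_j\subseteq I_i$, and $Y_i$ is adjacent to $Y_j$. Repeating this, we arrive at a festoon $Y$ whose span contains $0$, so that $0\in V(Y)$. All such festoons are pairwise adjacent.

Apply Lemma 2 to this component. Let $K_i$ be the union of the festoons in the $i$th piece, and let $R_i$ be the terminals placed on it. The weight bound is immediate. Since the piece is connected, (b) and (P1) give $u_i\to_{K_i}V(K_i)$.

For thinness, extend the laminar family of intervals $I_j\cap\mathbb Z$ to a hierarchy, and let $J$ be a member. A festoon covering $J$ has a point in $J$ and a point outside $J$. By laminarity, its span contains $J$. Hence the festoons covering $J$ form a clique in $\Gamma$. A piece contains at most $2k$ of them, so by (a) at most $8k$ of its hyperlinks cover $J$. ∎

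## 5. The dynamic program

For weights $\omega\ge0$ on the points, a set $A$ of points and a set $K$ of hyperlinks, define

$$g(A,K)=\omega(\{x:A\to_Kx\})-\tfrac32c(K).$$

This can be evaluated in polynomial time by checking all intervals.

**Lemma 4.** *Given $\omega$ and a point $u$, we can find in polynomial time a set $K$ of hyperlinks such that*

$$g(u,K)\ge\omega(V(K^*))-\tfrac32c(K^*)$$

*for every thin set $K^*$ with $u\to_{K^*}V(K^*)$.*

*Proof.* Put $t=8k\cdot2^k+1$. A *state* $(J,A,U)$ consists of an interval $J$, a set $A\subseteq J$ of at most $t$ points, and a union $U$ of at most $t$ segments with endpoints in $J$. There are polynomially many states.

In order of increasing $|J|$, we compute sets $M[J,A,U]$ of hyperlinks contained in $J$. If $|J|=1$, the only *candidate* for $J$ is $\emptyset$. Otherwise the candidates are all sets

$$N\cup M[J_1,A_1,U_1]\cup M[J_2,A_2,U_2],$$

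where $J_1,J_2$ partition $J$, both entries are defined, and $N$ consists of at most $8k$ hyperlinks contained in $J$. Among the candidates with span $U$, let $M[J,A,U]$ be one maximizing $g(A,\cdot)$. If there is none, leave the entry undefined. Output the best entry with $J=\{0,\dots,n\}$ and $A=\{u\}$. This takes polynomial time.

Fix $K^*$ and a hierarchy witnessing that it is thin. For $J$ in the hierarchy, define:

* $K_J$, the set of members of $K^*$ contained in $J$;
* $U_J$, the span of $K_J$;
* $A_J$, the set of points of $J$ that equal $u$ or belong to a member of $K^*$ covering $J$.

By thinness, $|A_J|\le t$. Moreover,

$$A_J\to_{K_J}V(K^*)\cap J.\tag{2}$$

To see this, let $C$ meet $V(K^*)\cap J$ and miss $A_J$. The interval $C\cap J$ meets $V(K^*)$ and misses $u$, so some $\ell\in K^*$ covers it. Since $\ell$ has a point in $J\setminus A_J$, it does not cover $J$. So $\ell\in K_J$, and $\ell$ covers $C$.

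The points in any component of $U_J$ form an interval that meets $V(K^*)\cap J$ and is not covered by $K_J$. By (2), this interval meets $A_J$. Thus $U_J$ has at most $t$ components, and $(J,A_J,U_J)$ is a state.

We show by induction that $M_J:=M[J,A_J,U_J]$ is defined and satisfies

$$g(A_J,M_J)\ge\omega(V(K^*)\cap J)-\tfrac32c(K_J).\tag{3}$$

For the full interval this proves the lemma. For $|J|=1$ we have $M_J=K_J=\emptyset$, and (3) follows from (2).

Now let $J$ split into a left part $J_1$ and a right part $J_2$. Put $N=K_J\setminus(K_{J_1}\cup K_{J_2})$. Every member of $N$ meets both parts, so it covers $J_1$, and hence $|N|\le8k$. Therefore $K'=N\cup M_{J_1}\cup M_{J_2}$ is a candidate with span $U_J$, and $M_J$ is defined.

We claim that $A_J\to_{K'}V(N)$. Let $C=\{a,\dots,b\}$ meet $V(N)$ and miss $A_J$, and suppose $N$ does not cover $C$. Then $C$ contains a member of $N$, so it meets both $J_1$ and $J_2$. Consequently, a set of hyperlinks contained in $J_1$ covers $C$ exactly when its span contains $a-\frac12$. The same holds for $J_2$ with $b+\frac12$. By (2), some $K_{J_i}$ covers $C$. So does $M_{J_i}$, which has the same span. This proves the claim.

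Since $A_{J_i}\subseteq A_J\cup V(N)$, the claim gives $A_J\to_{K'}A_{J_i}$. By (P1), every point $x$ with $A_{J_i}\to_{M_{J_i}}x$ satisfies $A_J\to_{K'}x$. Any such $x$ lies in $J_i$, since otherwise the interval $\{x\}$ would miss $A_{J_i}$ without being covered by $M_{J_i}$. Thus no point is counted for both $i=1$ and $i=2$, and

$$g(A_J,M_J)\ge g(A_J,K')\ge g(A_{J_1},M_{J_1})+g(A_{J_2},M_{J_2})-\tfrac32c(N).$$

The induction hypothesis now gives (3). ∎

## 6. Proof of the theorem

**Invariant.** The algorithm maintains a linear order $\prec$ on $R$ in which $0$ is first. For each terminal $v\ne0$, it also maintains a terminal $p(v)$ and a set $F_v$ of copies of links such that

$$p(v)\prec v\qquad\text{and}\qquad p(v)\to_{F_v}v.$$

Each copy $e$ in $F=\bigcup_vF_v$ lies in $m(e)\in\{1,2\}$ of these sets. By (P1) and (P3), the links underlying $F$ are feasible. Initially the order after $0$ is arbitrary, $p(v)=0$, and each $F_v$ is a separate copy of $L$.

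Define weights and a potential by $w(0)=0$ and

$$w(v)=\sum_{e\in F_v}\frac{c(e)}{m(e)},\qquad\Phi=\sum_{e:\,m(e)=1}c(e)+\frac32\sum_{e:\,m(e)=2}c(e).$$

Then $w(R)=c(F)\le\Phi\le\frac32c(F)$.

**Moves.** A *move* is a pair $(u,K)$, where $u$ is a terminal and $K$ is any set of hyperlinks. Put

$$X=\{v\in R: u\prec v\text{ and }u\to_Kv\}.$$

The *gain* of the move is $w(X)-\frac32c(K)$.

To perform the move, apply Lemma 1 with fresh copies, obtaining $x_0=u,x_1,\dots,x_m$ and $F_1,\dots,F_m$. For $i\ge1$, set $p(x_i)=x_{i-1}$ and replace $F_{x_i}$ by $F_i$. In the order, move $x_1,\dots,x_m$ to directly after $u$, in this sequence.

The invariant clearly holds for $v\in X$, and also when neither $v$ nor $p(v)$ is in $X$. If $v\notin X$ and $p(v)\in X$, then $u\prec p(v)\prec v$ held before the move, so $v$ now comes after all of $X$. Thus the invariant is preserved.

*A move decreases $\Phi$ by at least its gain.* The fresh copies add at most $\frac32c(K)$. Deleting the old sets $F_v$, $v\in X$, subtracts at least $w(X)$, as the three cases for an affected copy $e$ show:

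| change in $m(e)$ | decrease in $\Phi$ | contribution to $w(X)$ |
|---|---|---|
| from 1 to 0 | $c(e)$ | $c(e)$ |
| from 2 to 1 | $c(e)/2$ | $c(e)/2$ |
| from 2 to 0 | $3c(e)/2$ | $c(e)$ |

**Algorithm.** For each $u\in R$, run Lemma 4 with $\omega=w$ on the terminals after $u$ and $\omega=0$ on all other points. With these weights, $g(u,K)$ is exactly the gain of $(u,K)$. If one of the moves found has gain greater than $c(F)/(k|R|)$, perform it and repeat. Otherwise output the links underlying $F$.

**Running time.** Each move multiplies $\Phi$ by at most $1-2/(3k|R|)$. Initially $\Phi\le|R|\,c(L)$. The potential is always $0$ or at least $1$, and the algorithm stops if it is $0$. So there are $O(k|R|\log(2+|R|\,c(L)))$ moves, each taking polynomial time.

**Approximation ratio.** Apply Lemma 3 to the final order and weights. The terminals of $R_i\setminus\{u_i\}$ come after $u_i$ and lie in $V(K_i)$. Lemma 4 with $u=u_i$ and $K^*=K_i$, together with the stopping rule, therefore gives

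$$w(R_i)-w(u_i)-\tfrac32c(K_i)\le\frac{c(F)}{k|R|}.$$

Sum over the $q\le|R|$ indices. The sets $K_i\subseteq S$ are disjoint, $w(R)=c(F)$, and $\sum_iw(u_i)\le c(F)/k$. Hence

$$\Big(1-\frac1k\Big)c(F)-\frac32c(S)\le\frac{c(F)}k.$$

By (1) and the choice of $k$,

$$c(F)\le\frac32\cdot\frac{k+1}{k-2}\,\mathrm{OPT}=\Big(\frac32+\frac{9}{2(k-2)}\Big)\mathrm{OPT}\le(1.5+\varepsilon)\,\mathrm{OPT}.\qquad\blacksquare$$
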